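\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}

\title{\textbf{A short proof of the sharp Hessian estimate\\
for the planar Monge--Amp\`ere equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\textit{Keywords.} Monge--Amp\`ere equation; weak Lorentz
estimate; partial Legendre transform; convex envelope.
\textit{2020 Mathematics Subject Classification.} 35J96, 35B65.}}

\begin{abstract}
Lu, Yan, Yu and Zhou showed that a planar convex function with
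$\lambda\,dx\leq\mu_u\leq\lambda^{-1}\,dx$ satisfies
\[
 D^2u\in L^{P,\infty}_{\mathrm{loc}},\qquad P=\frac{1+\lambda}{1-\lambda}.
\]
We give a short elementary proof of their theorem, including its uniform
version on normalized domains. After a partial Legendre transform, we
truncate the pure second derivatives at a variable level, given by a Green
potential of one of them. This produces a local inequality with no error
term. The proof needs no periodic model, no Harnack inequality for adjoint
solutions, no regularity theory for the Monge--Amp\`ere equation and no
smooth approximating solutions.
\end{abstract}

\section{Introduction}
This note concerns convex functions $u$ on a convex open set
$\Omega\subset\R^2$ whose Monge--Amp\`ere measure
$\mu_u(E)=|\partial u(E)|$ satisfies
\begin{equation}\label{eq:measure}
 \lambda\,dx\leq\mu_u\leq\lambda^{-1}\,dx,\qquad 0<\lambda<1.
\end{equation}
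These are the Alexandrov solutions of $\det D^2u=f$ with $f$ measurable and
$\lambda\leq f\leq\lambda^{-1}$.

Such functions are strictly convex by the work of Alexandrov
\cite{Alexandrov} and Heinz \cite{Heinz}, and they are locally
$C^{1,\alpha}$; see Caffarelli \cite{Caffarelli}. Their $W^{2,1}$ regularity
is due to De Philippis and Figalli \cite{DF}. It was improved to
$W^{2,1+\varepsilon}$ by De Philippis, Figalli and Savin \cite{DFS} and by
Schmidt \cite{Schmidt}, while the examples of Wang \cite{Wang} force
$\varepsilon$ to tend to zero with $\lambda$. The question of the best planar
exponent, raised in \cite[Section~5.2]{DFSurvey}, was recently answered by Lu,
Yan, Yu and Zhou \cite{LYYZ}. Put
\[
 P=\frac{1+\lambda}{1-\lambda}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{LYYZ}}]\label{thm:main}
If a convex function $u$ on a convex open set $\Omega\subset\R^2$ satisfies
\eqref{eq:measure}, then the measure $D^2u$ is absolutely continuous and its
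density lies in $L^{P,\infty}_{\mathrm{loc}}(\Omega)$. Hence
$u\in W^{2,p}_{\mathrm{loc}}(\Omega)$ for $1\leq p<P$.

Assume in addition that $B_1\subset\Omega\subset B_2$ and that
$u\in C(\overline\Omega)$ vanishes on $\partial\Omega$. Write
$h=-\min_\Omega u$ and $S_\theta=\{u<-(1-\theta)h\}$. Then, for
$0<\theta<1$,
\begin{equation}\label{eq:weak}
 \sup_{T>0}T^P|\{\Delta u>T\}\cap S_\theta|\leq C(\lambda,\theta).
\end{equation}
\end{theorem}

An example in \cite[Theorem~1.2]{LYYZ}, which we do not revisit, shows that
the space $L^{P,\infty}$ is optimal. Our purpose is to give a simpler proof
of Theorem~\ref{thm:main}. We deduce it by a covering argument from the
following estimate, which involves no boundary condition. Here $\Delta u$ is
regarded as a nonnegative measure.

\begin{theorem}\label{thm:local}
Let $u$ be convex and $L$-Lipschitz in $Q=(-4,4)^2$, and assume
\eqref{eq:measure}. There are $r,C>0$, depending only on $\lambda$ and $L$,
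such that
\[
 \Delta u(E)\leq C|E|^{1-1/P}\qquad\text{for every Borel set }E\subset[-r,r]^2.
\]
\end{theorem}

Our argument starts at the same point as that of \cite{LYYZ}. If $u$ is
smooth, then in the coordinates $(\xi,\eta)=(u_1,x_2)$ the functions
$a=1/u_{11}$ and $c=\det D^2u/u_{11}$ satisfy
\begin{equation}\label{eq:pair}
 a_{\eta\eta}+c_{\xi\xi}=0,\qquad \lambda a\leq c\leq\lambda^{-1}a,
\end{equation}
and one has to show that $a$ is rarely small. In \cite{LYYZ}, $a$ and $c$ are
truncated at a constant level, which works for periodic solutions. A periodic
reference solution is then built by Fredholm theory and compared with $a$
through Bauman's Harnack inequality \cite{Bauman}, following Wang and Zhou
\cite{WangZhou}. Uniform constants come from the $C^{1,\alpha}$ theory and
compactness, and Alexandrov solutions are reached by solving smooth Dirichlet
problems.

All of these later steps can be avoided. We truncate at the variable level
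$s\zeta$, where $0<s\leq1$ and $\zeta\geq0$ is a compactly supported function
with
\[
 \zeta-\Delta\zeta\leq a.
\]
This condition gives the cutoff terms a favorable sign, and we obtain
\[
 \int_{\{\min(a,c)<s\zeta\}}(a-s\zeta)(c-s\zeta)\leq0
\]
directly for local solutions. A Green potential of $a$ is an admissible
$\zeta$. Moreover, \eqref{eq:pair} makes sense for measures and is preserved
by convolution. We can therefore transform the Alexandrov solution itself and
mollify afterwards.

Several ideas are borrowed. The use of a convex envelope in one variable to
prove a quadratic truncation inequality is taken from
\cite[Lemma~2.1]{LYYZ}, where it is credited to Sz\'ekelyhidi; see
\cite{Szekelyhidi}. The differential inequality in $s$ that produces the
exponent is that of \cite[Proposition~2.2]{LYYZ}, and the formulation of the
weak bound in terms of sets also appears in that paper. Comparison of a
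minimizer with its translates is a standard device for obstacle problems.
Lemma~\ref{lem:convexity} is classical, and its proof follows Trudinger and
Wang \cite[Remark~3.2]{TW} and Liu \cite[Lemma~2.5]{Liu}. The new ingredient
is the level $s\zeta$, together with the local inequality of
Lemma~\ref{lem:truncation} that exploits it. No result of \cite{LYYZ} is used.
Apart from real analysis and elementary convexity, we quote only Alexandrov's
theorem on second derivatives, his maximum principle, and basic properties of
the Green function of $1-\Delta$. Each is stated where it is needed.

The truncation estimate is proved in Section~\ref{sec:truncation}, and the
function $\zeta$ is chosen in Section~\ref{sec:adjoint}. Both theorems are
proved in Section~\ref{sec:proof}.

\section{A local truncation estimate}\label{sec:truncation}
All rectangles are bounded and have sides parallel to the axes. In this
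section and the next, $R$ is an open rectangle in the $(\xi,\eta)$-plane. We
write $t_+=\max\{t,0\}$. When $F=G$, the following lemma reduces to the
maximum principle for $1-\Delta$.

\begin{lemma}\label{lem:truncation}
Let $F,G\in C^2(\overline R)$ be nonnegative near $\partial R$, and assume
that $F_{\eta\eta}+G_{\xi\xi}\leq F$ in $R$. Then
\[
 \int_{\{\min(F,G)<0\}}FG\leq0.
\]
\end{lemma}

\begin{proof}
Write $R=J\times J'$ and integrate $F$ twice in $\xi$ to obtain
$W\in C^2(\overline R)$ with $W_{\xi\xi}=F$. For each $\eta$, let
$V(\cdot,\eta)$ be the convex envelope of $W(\cdot,\eta)$ on $\overline J$.
Set
\[
 \omega=W-V\geq0,\qquad N=\{\omega>0\}.
\]
The function $\omega$ is continuous, and uniformly Lipschitz in $\xi$. It
vanishes on the vertical sides of $R$. It also vanishes near the horizontal
sides, where $W$ is convex in $\xi$. On each horizontal line, $V$ is affine on
every component of $N$. At a point of $R\setminus N$, a supporting line of
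$V(\cdot,\eta)$ touches $W(\cdot,\eta)$ from below, so
\begin{equation}\label{eq:contact}
 \omega_\xi=0\quad\text{and}\quad F\geq0\qquad\text{in }R\setminus N.
\end{equation}

Fix $\eta$, and let $\varphi\geq0$ be a Lipschitz function on $\overline J$
that vanishes at both endpoints. Integration by parts gives
\[
 \int_J(\omega_\xi\varphi'+F\varphi)\,d\xi=\int_J\varphi\,dV_\xi\geq0,
\]
with equality for $\varphi=\omega(\cdot,\eta)$. Since
$\frac12(\varphi')^2-\frac12\omega_\xi^2\geq\omega_\xi(\varphi'-\omega_\xi)$,
it follows that
\begin{equation}\label{eq:minimal}
 \int_J\Bigl(\frac12\omega_\xi^2+F\omega\Bigr)d\xi
 \leq\int_J\Bigl(\frac12(\varphi')^2+F\varphi\Bigr)d\xi.
\end{equation}
The choice $\varphi=0$ shows that $\int_RF\omega\leq0$. Next extend $\omega$
by zero, take $\varphi=\omega(\cdot,\eta-t)$ with $|t|$ small, and integrate
\eqref{eq:minimal} in $\eta$. The quadratic terms cancel. Thus the $C^2$
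function
\[
 t\longmapsto\int_RF(\xi,\eta+t)\,\omega(\xi,\eta)\,d\xi\,d\eta
\]
has a local minimum at $t=0$, and so $\int_RF_{\eta\eta}\,\omega\geq0$. By the
hypothesis,
\begin{equation}\label{eq:sign}
 \int_R\omega G_{\xi\xi}\leq\int_R\omega F-\int_R\omega F_{\eta\eta}\leq0.
\end{equation}

Let $(p,q)$ be a component of $N$ on a horizontal line. On this interval
$\omega_{\xi\xi}=F$, and $\omega$ vanishes at $p$ and $q$. Hence
\[
 \int_p^q\omega G_{\xi\xi}\,d\xi
 =\int_p^qFG\,d\xi+\omega_\xi(p+)G(p)-\omega_\xi(q-)G(q)
 \geq\int_p^qFG\,d\xi.
\]
Indeed, an endpoint inside $J$ contributes nothing by \eqref{eq:contact},
while at an endpoint of $J$ we have $G\geq0$ and
$\omega_\xi(p+)\geq0\geq\omega_\xi(q-)$. Summing over the components,
integrating in $\eta$ and using \eqref{eq:sign}, we get $\int_NFG\leq0$.

Finally, let $Z=\{\min(F,G)<0\}$. On $N\setminus Z$ we have $FG\geq0$. On
$Z\setminus N$ we have $F\geq0>G$ by \eqref{eq:contact}. Therefore
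$\int_ZFG\leq\int_NFG\leq0$.
\end{proof}

An \emph{adjoint pair} in $R$ is a pair $(a,c)$ of nonnegative Radon measures
that satisfies \eqref{eq:pair} in the sense of distributions. We denote by
$a_0$ the density of the absolutely continuous part of $a$.

\begin{proposition}\label{prop:decay}
Let $(a,c)$ be an adjoint pair in $R$. Let $\zeta\in L^2(R)$ be nonnegative
and compactly supported in $R$, with $\zeta-\Delta\zeta\leq a$ in the sense of
distributions. Then
\[
 \int_R(s\zeta-a_0)_+^2\leq s^{P+1}\int_R\zeta^2\qquad(0<s\leq1).
\]
\end{proposition}

\begin{proof}
Convolve $a$, $c$ and $\zeta$ with the same standard mollifier. The hypotheses
continue to hold on a slightly smaller rectangle, and the $L^2$ norm of
$\zeta$ does not increase. The mollifications of $a$ and $\zeta$ converge
almost everywhere to $a_0$ and $\zeta$. By Fatou's lemma, we may therefore
assume that $a$, $c$ and $\zeta$ are smooth on $\overline R$.

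The functions $F=a-s\zeta$ and $G=c-s\zeta$ are nonnegative near
$\partial R$, and
\[
 F_{\eta\eta}+G_{\xi\xi}=-s\Delta\zeta\leq sa-s\zeta\leq F.
\]
With $v=\min(a,c)$, Lemma~\ref{lem:truncation} says that
\[
 \int_R(s\zeta-v)_+\bigl(\max(a,c)-s\zeta\bigr)\geq0.
\]
Put $I(s)=\int_R(s\zeta-v)_+^2$. Since $\lambda\max(a,c)\leq v$ and
$v-\lambda s\zeta=(1-\lambda)s\zeta-(s\zeta-v)$, we obtain
\[
 0\leq\int_R(s\zeta-v)_+(v-\lambda s\zeta)=\frac{1-\lambda}{2}\,sI'(s)-I(s).
\]
As $2/(1-\lambda)=P+1$, the function $s^{-P-1}I(s)$ is nondecreasing on
$(0,1]$. Thus $I(s)\leq s^{P+1}I(1)\leq s^{P+1}\int_R\zeta^2$, and the claim
follows because $v\leq a$.
\end{proof}

\section{A lower bound for adjoint pairs}\label{sec:adjoint}
We now take for $\zeta$ a Green potential of $a$.

\begin{proposition}\label{prop:lower}
For every compact rectangle $K\subset R$ there is
$\kappa=\kappa(\lambda,K,R)>0$ such that every adjoint pair in $R$ satisfies
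\[
 a(B)\geq\kappa\,a(K)\,|B|^{P/(P-1)}\qquad
 \text{for every Borel set }B\subset K.
\]
\end{proposition}

\begin{proof}
Fix an open rectangle $D$ with $K\subset D\Subset R$. Let $\Gamma(z,z')$ be
the Dirichlet Green function of $1-\Delta$ in $D$, extended by zero for
$z\notin D$. There are $\gamma,M>0$ such that, for all $z'\in K$,
\[
 (1-\Delta)\Gamma(\cdot,z')\leq\delta_{z'}\ \text{ in }\R^2,\qquad
 \|\Gamma(\cdot,z')\|_{L^2}\leq M,\qquad
 \Gamma(\cdot,z')\geq\gamma\ \text{ on }K.
\]
The first property holds because a nonnegative solution that vanishes on
$\partial D$ extends by zero to a subsolution. The second holds because
$\Gamma$ lies below the fundamental solution of $1-\Delta$, which belongs to
$L^2(\R^2)$. The third holds because $\Gamma$ is positive and lower
semicontinuous on $D\times D$. Note that $\gamma|K|^{1/2}\leq M$.

Put $A=a(K)$ and
\[
 \zeta(z)=\int_K\Gamma(z,z')\,da(z').
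\]
Then $\zeta$ is admissible in Proposition~\ref{prop:decay}, with
$\|\zeta\|_{L^2}\leq MA$ and $\zeta\geq\gamma A$ on $K$. By that proposition
and the Cauchy--Schwarz inequality, for $0<s\leq1$,
\[
 \gamma As|B|\leq\int_Bs\zeta\leq a(B)+\int_B(s\zeta-a_0)_+
 \leq a(B)+MAs^{(P+1)/2}|B|^{1/2}.
\]
We may assume that $|B|>0$. Define $s\in(0,1)$ by
$s^{(P-1)/2}=\gamma|B|^{1/2}/(2M)$. The last term is then half of the
left-hand side, so
\[
 a(B)\geq\frac\gamma2As|B|
 =\frac\gamma2\Bigl(\frac{\gamma}{2M}\Bigr)^{2/(P-1)}A\,|B|^{P/(P-1)}.
 \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to associate an adjoint pair with $u$, on a rectangle of
controlled size. We first recall the convexity estimate that makes this
possible.

\subsection{Convexity along horizontal lines}
By Alexandrov's theorem, a convex function $u$ has a pointwise Hessian $H$
almost everywhere, and $\det H$ is the density of the absolutely continuous
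part of $\mu_u$; see \cite[Section~4]{McCann}.

\begin{lemma}\label{lem:convexity}
Let $u$ be convex and $L$-Lipschitz near $[-1,1]^2$, with
$\mu_u\geq\lambda\,dx$. Then
\[
 u(1,0)+u(-1,0)-2u(0,0)\geq\delta:=\frac{2L}{e^{32L^2/\lambda}-1}.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\varepsilon$. After subtracting a supporting
affine function at the origin, $u$ is $2L$-Lipschitz and
$0\leq u\leq\varepsilon+2Lx_2$ on $[-1,1]\times[0,1]$. By convexity,
$|u_1|\leq2(\varepsilon+2Lx_2)$ on $[-\frac12,\frac12]\times[0,1]$. Hence, on
almost every horizontal and vertical segment of this rectangle,
\[
 \int_{-1/2}^{1/2}H_{11}\,dx_1\leq4(\varepsilon+2Lx_2),\qquad
 \int_0^1H_{22}\,dx_2\leq4L.
\]
Since $H_{11}H_{22}\geq\lambda$ almost everywhere, the Cauchy--Schwarz
inequality in $x_1$ gives
\[
 4L\geq\int_0^1\!\int_{-1/2}^{1/2}H_{22}\,dx_1\,dx_2
 \geq\int_0^1\frac{\lambda\,dx_2}{4(\varepsilon+2Lx_2)}.
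\]
Thus $\varepsilon>0$ and $\log(1+2L/\varepsilon)\leq32L^2/\lambda$.
\end{proof}

The rescaling $u\mapsto\rho^{-2}u(\bar x+\rho\,\cdot)$ preserves
\eqref{eq:measure}. The lemma therefore also shows that a solution of
\eqref{eq:measure} is strictly convex on every horizontal segment.

\subsection{The partial Legendre transform}
Let $u$ be as in Theorem~\ref{thm:local}, and put
$d_k(\eta)=u(k+1,\eta)-u(k,\eta)$ for $-3\leq k\leq2$. By
Lemma~\ref{lem:convexity}, centered at $(\pm2,0)$, and by the Lipschitz bound,
\[
 d_2(0)-d_1(0)\geq\delta,\qquad d_{-2}(0)-d_{-3}(0)\geq\delta,\qquad
 |d_k(\eta)-d_k(0)|\leq2L|\eta|.
\]
Set $r=\min\{1,\delta/(8L+2)\}$. Then we can choose
$\alpha,\beta\in r\mathbb Z$ such that, for $|\eta|\leq2r$,
\begin{equation}\label{eq:slopes}
 d_{-3}(\eta)+r\leq\alpha\leq d_{-2}(\eta)<d_1(\eta)\leq\beta\leq d_2(\eta)-r.
\end{equation}
Define
\[
 K=[\alpha,\beta]\times[-r,r],\qquad
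 R=(\alpha-r,\beta+r)\times(-2r,2r).
\]
Since $|\alpha|,|\beta|\leq L$, the pair $(K,R)$ belongs to a finite list
determined by $\lambda$ and $L$. Hence the constant $\kappa$ of
Proposition~\ref{prop:lower} may be taken to depend only on $\lambda$ and $L$.

For $(\xi,\eta)\in R$, let
\[
 w(\xi,\eta)=\max_{|t|<4}\bigl(\xi t-u(t,\eta)\bigr).
\]
By \eqref{eq:slopes} and strict convexity, the maximum is attained at a unique
point $t=X(\xi,\eta)\in(-3,3)$. It is the point at which $\xi$ is a
subgradient of $u(\cdot,\eta)$. Uniqueness implies that $X$ is continuous and
that $w_\xi=X$. The function $w$ is convex in $\xi$. It is concave in $\eta$,
because $u$ is jointly convex. Thus
\[
 a=w_{\xi\xi},\qquad c=-w_{\eta\eta}
\]
are nonnegative Radon measures in $R$, and $a_{\eta\eta}+c_{\xi\xi}=0$. By
Fubini's theorem, each of the measures $a$, $c$ and $u_{11}$ is the integral
of the corresponding one-dimensional second derivatives over parallel lines.
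Let $\Psi(\xi,\eta)=(X(\xi,\eta),\eta)$.

\begin{lemma}\label{lem:legendre}
The measures $a$ and $c$ form an adjoint pair in $R$. Moreover, for every
Borel set $E\subset[-1,1]\times[-r,r]$,
\begin{equation}\label{eq:transfer}
 \Psi^{-1}(E)\subset K,\qquad
 |\Psi^{-1}(E)|=u_{11}(E),\qquad a(\Psi^{-1}(E))=|E|.
\end{equation}
\end{lemma}

\begin{proof}
Let $S=[\xi_1,\xi_2]\times[\eta_1,\eta_2]\subset R$. The set $\Psi(S)$ is the
region between the two continuous graphs $x_1=X(\xi_i,x_2)$,
$\eta_1\leq x_2\leq\eta_2$. Hence $a(S)=|\Psi(S)|$. Likewise $c(S)=|S^*|$,
where
\[
 S^*=\{(\xi,q):q\in\partial_\eta(-w)(\xi,\eta)
       \text{ for some $\eta$ with }(\xi,\eta)\in S\}
\]
and $\partial_\eta$ denotes the subdifferential in the second variable. For
$(\xi,\eta)\in R$ we have
\[
 (\xi,q)\in\partial u(t,\eta)\quad\Longleftrightarrow\quad
 t=X(\xi,\eta)\ \text{ and }\ q\in\partial_\eta(-w)(\xi,\eta),
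\]
since both sides say that $(t,\eta)$ minimizes $u(x)-\xi x_1-qx_2$ over
$(-4,4)\times(-2r,2r)$. Therefore $S^*\subset\partial u(\Psi(S))$. Conversely,
suppose that $(t,\eta)\in\Psi(S)$ lies on neither graph and that
$(\xi,q)\in\partial u(t,\eta)$. Monotonicity of the slopes of $u(\cdot,\eta)$
gives $\xi_1\leq\xi\leq\xi_2$, so $(\xi,q)\in S^*$. The two graphs have zero
area and are thus $\mu_u$-null. We conclude that $c(S)=\mu_u(\Psi(S))$, and
\eqref{eq:measure} yields
\[
 \lambda a(S)\leq c(S)\leq\lambda^{-1}a(S).
\]
These inequalities pass from compact rectangles to half-open ones, then to
open sets, and then to Borel sets. So $(a,c)$ is an adjoint pair.

Now let $[t_1,t_2]\subset[-1,1]$ and $|\eta|\leq r$. The set of $\xi$ with
$X(\xi,\eta)\in[t_1,t_2]$ is the interval
$[u_1(t_1-,\eta),u_1(t_2+,\eta)]$, which lies in $[\alpha,\beta]$ by
\eqref{eq:slopes}. Its length is the mass that the second derivative of
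$u(\cdot,\eta)$ gives to $[t_1,t_2]$, and $X(\cdot,\eta)$ increases by
$t_2-t_1$ across it. Integrating in $\eta$ proves \eqref{eq:transfer} for
compact rectangles $E$, and hence for all Borel sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Taking $E=[-1,1]\times[-r,r]$ in \eqref{eq:transfer} gives $a(K)\geq4r$. For
a Borel set $E\subset[-r,r]^2$, apply Proposition~\ref{prop:lower} to
$B=\Psi^{-1}(E)$. By \eqref{eq:transfer},
\[
 |E|\geq4r\kappa\,u_{11}(E)^{P/(P-1)}.
\]
The hypotheses are symmetric in $x_1$ and $x_2$, so the same bound holds for
$u_{22}$. The theorem follows by adding the two estimates.
\end{proof}

\subsection{Passing to compact sets}
Let $u$ be as in Theorem~\ref{thm:main}, and let $\Omega'\subset\Omega$ be
compact. Choose $\rho>0$ so that the closed $12\rho$-neighborhood of $\Omega'$
lies in $\Omega$, and let $m$ bound the oscillation of $u$ on that
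neighborhood. For each $\bar x\in\Omega'$, convexity shows that $u$ is
$m/(6\rho)$-Lipschitz in $B_{6\rho}(\bar x)$. Theorem~\ref{thm:local}
therefore applies to $\rho^{-2}u(\bar x+\rho\,\cdot)$ with $L=m/(6\rho^2)$.
Covering $\Omega'$ by squares $\bar x+[-r\rho,r\rho]^2$, we obtain
\begin{equation}\label{eq:sets}
 \Delta u(E)\leq C|E|^{1-1/P}\qquad\text{for every Borel set }E\subset\Omega',
\end{equation}
where $C$ depends only on $\lambda$, $\rho$, $m$ and a bound for
$\diam\Omega'$.

By \eqref{eq:sets}, the measure $\Delta u$ is absolutely continuous. So is
$D^2u$, since convexity gives $|u_{ij}|\leq\Delta u$. For
$E=\{\Delta u>T\}\cap\Omega'$, inequality \eqref{eq:sets} implies
$T|E|\leq C|E|^{1-1/P}$, that is,
\begin{equation}\label{eq:tail}
 T^P|\{\Delta u>T\}\cap\Omega'|\leq C^P.
\end{equation}
Thus $D^2u\in L^{P,\infty}_{\mathrm{loc}}(\Omega)\subset
L^p_{\mathrm{loc}}(\Omega)$ for $1\leq p<P$.

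Suppose finally that $u$ is normalized as in the second part of the theorem.
Alexandrov's maximum principle \cite[Theorem~1.4.2]{Gutierrez} states that a
convex function $u\in C(\overline\Omega)$ vanishing on the boundary of a
bounded convex planar domain satisfies
\[
 |u(x)|^2\leq C_0\,\diam(\Omega)\,\mu_u(\Omega)\,\dist(x,\partial\Omega),
\]
with an absolute constant $C_0$. In our case this gives
$|u(x)|^2\leq C_\lambda\dist(x,\partial\Omega)$, and in particular
$h^2\leq2C_\lambda$. On the other hand,
$\partial u(B_{1/2})\subset\overline{B_{2h}}$, so \eqref{eq:measure} forces
$h^2\geq\lambda/16$. Consequently,
\[
 \dist(S_\theta,\partial\Omega)\geq\frac{(1-\theta)^2\lambda}{16C_\lambda}.
\]
For $\Omega'=\overline{S_\theta}$ we may thus choose $\rho$ and $m$ in terms
of $\lambda$ and $\theta$ alone, and $\diam\Omega'\leq4$. Then
\eqref{eq:tail} is \eqref{eq:weak}, and Theorem~\ref{thm:main} is proved.
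\qed

\end{document}
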